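\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{constr}[theo]{Construction}
\newtheorem{setup}[theo]{Set-up}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbZ{\mathbb{Z}}
\def\bbQ{\mathbb{Q}}
\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\bbF{\mathbb{F}}
\def\Gm{\mathbb{G}_m}
\def\Qp{\mathbb{Q}_{>0}}
\def\AAA{\mathfrak{A}}
\def\BBB{\mathfrak{B}}
\def\DDD{\mathfrak{D}}
\def\EEE{\mathfrak{E}}
\def\G{\mathcal{G}}
\def\R{\mathcal{R}}
\def\QQ{\mathbf{Q}}
\def\CC{\mathbf{C}}
\def\id{\mathrm{id}}
\def\cl{\mathrm{cl}}
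\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\gl}{glue}
\DeclareMathOperator*{\colim}{colim}

\title{Galois descent for quantum cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The classification of quantum cellular automata on $\bbZ^d$ over a field $k$, up to circuits and stabilization, is shown to satisfy Galois descent in every dimension. A convergent spectral sequence computes the classification groups over $k$ from the Galois cohomology of those over a separable closure. For $k$ perfect, we deduce that the three-dimensional automata which become trivial over the algebraic closure are classified by $H^4(k,\Gm)\oplus H^2(k,\Qp)$. The same proofs apply to unitary automata with time reversal symmetry. In particular, the time reversal symmetric automata on $\bbZ^3$ that are trivial without the symmetry are classified by the infinite group $\bbZ/2\oplus\Qp/\Qp^2$, and an automaton on $\bbZ^3$ is equivalent to a symmetric one if and only if it is equivalent to its complex conjugate.
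\end{abstract}

\tableofcontents

\section{Introduction and summary}\label{sec:intro}

Quantum cellular automata (QCA) describe discrete time evolutions with a strict light cone \cite{SW04}. A spin system on $\bbZ^d$ assigns to each region a tensor product of matrix algebras, and a QCA is an automorphism of this net of algebras that enlarges regions by a bounded amount. The simplest examples are circuits of finite depth. The classification problem asks for the group $Q^\ast_d(\bbC)$ of QCA modulo circuits and the addition of idle degrees of freedom. This is the multiplicative group $\Qp$ for $d=1$ \cite{GNVW12} and it vanishes for $d=2$ \cite{FH20}. For $d=3$ a candidate for a non-trivial class appeared in \cite{HFH23}, and the existence of non-trivial classes was established in \cite{Yan26}. The groups in different dimensions are the homotopy groups of a single spectrum \cite{JY26,Lud26}.

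These definitions do not depend on the complex numbers. Ji and Yang \cite{JY26} introduced classification groups $Q_d(k)$ over any commutative ring and proved that $Q_1(k)$ is the Grothendieck group of Azumaya algebras. For a field this is $\Qp\oplus\mathrm{Br}(k)$. They interpret the groups $Q_d(k)$, $d>1$, as higher Brauer groups, and they conjecture a relation between $Q_3(k)$ and the Witt group of braided fusion categories over $k$. The basic tool for computing the ordinary Brauer group is Galois descent. To our knowledge, no counterpart was available for $d>1$, and the dependence of $Q_d(k)$ on $k$ had not been determined.

For the extension $\bbC/\bbR$ this is also a problem in physics, because a real QCA is the same as a QCA that commutes with time reversal. Symmetric QCA and lattice anomalies are expected to be governed by the generalized cohomology theory attached to the spectrum of QCA \cite{TLE25,CGT25}, and \cite{Xue26} gives a classification of finite lattice symmetries that supports this expectation. Three-dimensional QCA with a finite unitary symmetry group $G$ have been associated with classes in $H^2(G,\Qp)$ in \cite{SZJL25}. Two-dimensional entanglers with a finite unitary symmetry are classified in \cite{BDDC26}, and time reversal symmetric Clifford automata are studied in \cite{Haa22}. We are not aware of an earlier classification of general time reversal symmetric entanglers in three dimensions.

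\medskip

Our first goal is to solve the descent problem in all dimensions. We construct a spectrum $\QQ(k)$ with $\pi_{-d}\QQ(k)=Q_d(k)$ and prove that
\begin{equation}
\QQ(k)\simeq\QQ(L)^{h\Gal(L/k)}
\end{equation}
for every finite Galois extension $L/k$ (Theorem \ref{th:descent}). With the conventions $Q_0(k)=0$ and $Q_{-1}(k)=k^\times$, and with $k^s$ a separable closure, this yields a convergent spectral sequence
\begin{equation}
H^p\big(k,Q_q(k^s)\big)\Longrightarrow Q_{p+q}(k)
\end{equation}
for every field $k$ (Corollary \ref{cor:ss}). No translation invariance is assumed. The result is not a formal consequence of descent for algebras: a QCA defined over $k$ may be a circuit over $L$ without admitting gates defined over $k$. Indeed algebraic $K$-theory, of which the present theory is a multiplicative analog, does not satisfy Galois descent.

The proof replaces the group of QCA by a simplicial group. An $n$-simplex is a QCA that is controlled, site by site, by classical spins with $n+1$ values. We show that a homotopy fixed point of the Galois group can be glued into a strictly invariant QCA, controlled by spins with values in the Galois group. Once these spins are regarded as part of the system, such a QCA is defined over $k$. Group valued spins are familiar from the models of symmetry protected phases in \cite{CGLW13,CLV14}. Our delooping follows the swindle and Mayer--Vietoris pattern of \cite{PW85}, which was adapted to QCA in \cite{JY26,Lud26}.

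\medskip

Our second goal is to make descent explicit in three dimensions. For a perfect field $k$ we obtain an exact sequence (Theorem \ref{th:3d})
\begin{equation}
0\to H^4(k,\Gm)\oplus H^2(k,\Qp)\to Q_3(k)\to Q_3(\bar k)^{\Gal(\bar k/k)}\to H^5(k,\Gm)\oplus H^3(k,\Qp).
\end{equation}
Thus $Q_3(k)$ is not finitely generated as soon as $k$ has a non-trivial cyclic extension. The last term vanishes for finite fields, for number fields and for $\bbR$. The unitary version of this sequence gives the classification for time reversal (Corollary \ref{cor:T}). The groups $H^3(k,\Gm)$ and $H^4(k,\Gm)$ play a similar role for fusion and braided fusion categories over $k$ \cite{SS24,DS24}. Our results are relative to the separable closure: we do not compute $Q_d(k^s)$ for $d\geq3$.

\medskip

The paper is organized as follows. Section \ref{sec:descent} introduces controlled automata, shows that they form a spectrum, presents the gluing construction and proves descent. It ends with the passage from finite to infinite extensions. Section \ref{sec:3d} derives the exact sequence above and evaluates it for finite fields, number fields and time reversal. Appendix \ref{app:2d} extends the triviality of two-dimensional QCA to all algebraically closed fields, which is needed in Section \ref{sec:3d}.

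\section{Descent theory for quantum cellular automata}\label{sec:descent}

We first fix our conventions for spin systems and introduce the simplicial group of controlled automata. We then compute its homotopy groups. The main technical tool is the gluing construction of Section \ref{subsec:glue}, which we apply to Galois extensions in Section \ref{subsec:field}. We use standard facts on simplicial groups freely, see \cite{GJ99}. They are Kan complexes, their quotient maps are Kan fibrations, and their homotopy groups are the homology groups of the Moore complex.

\subsection{Spin systems and controlled automata}

Let $k$ be a field and $X=\bbZ^d$, $d\geq0$, with the maximum metric. We write $Y^{+r}$ for the closed $r$-neighborhood of $Y\subseteq X$. Fix a countable set $I$ of labels and a function $q:I\to\{2,3,\dots\}$ that takes each value infinitely often. A {\it register} is a subset $\Lambda\subseteq X\times I$ with finite fibers over $X$. It defines the net of algebras
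\begin{equation}
\AAA(Y)=\bigotimes_{(x,i)\in\Lambda,\ x\in Y}M_{q(i)}(k),\qquad \AAA=\AAA(X),
\end{equation}
where an infinite tensor product is the union of the finite ones.

An automorphism $\alpha$ of $\AAA$ has {\it spread} at most $r$ if $\alpha(\AAA(\{x\}))\subseteq\AAA(\{x\}^{+r})$ for all $x$. Since $\AAA(Y)$ is the commutant of $\AAA(X\setminus Y)$, the same bound then holds for $\alpha^{-1}$. A {\it QCA} is an automorphism of finite spread. A {\it layer} is a QCA $\prod_i\Ad u_i$, where the {\it gates} $u_i\in\AAA(Y_i)$ are invertible and the sets $Y_i$ are disjoint and uniformly bounded. A {\it circuit} is a finite product of layers. QCA extend to larger registers by the identity.

\begin{defi}[\cite{JY26}]
The {\it classification group} $Q_d(k)$ is the union over all registers of the groups of QCA, modulo the subgroup of circuits.
\end{defi}

\begin{setup}\label{setup}
We consider three settings.
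\begin{enumerate}[label=(\arabic*)]
\item The {\it algebraic} setting is the one described above.
\item In the {\it unitary} setting $k$ is $\bbR$ or $\bbC$, automorphisms preserve the involution $\ast$ and gates are unitary. We then write $Q^\ast_d(k)$, and $k^\times$ and $\Gm$ are to be read as the scalars of modulus one.
\item In the auxiliary {\it classical} setting we allow only those real $\ast$-automorphisms which map the set of matrices with non-negative integer entries onto itself. They and their inverses are defined over $\bbZ$, so they induce automorphisms over every field.
\end{enumerate}
Unless stated otherwise, Section \ref{sec:descent} applies to both (1) and (2). Setting (3) will only be needed for Theorem \ref{th:spectrum} and the constructions leading to it.
\end{setup}

For a finite non-empty set $S$, put $\EEE_S(Y)=\bigotimes_{x\in Y}\End(k^S)$. Let $\DDD_S\subseteq\EEE_S$ be the diagonal subalgebra, and let $\BBB=\AAA\otimes\EEE_S$.

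\begin{defi}
An {\it $S$-controlled automaton} is a QCA of $\BBB$ that fixes $\DDD_S$ pointwise. These form a group $\G^\Lambda(S)$, and $\G(S)$ denotes the union of these groups over all registers.
\end{defi}

It is useful to describe controlled automata through matrix elements. For configurations $s,t\in S^X$ and a finite set $F\subseteq X$, write $s\sim_Ft$ if $s=t$ outside $F$. Write $s\sim t$ if this holds for some finite $F$. An element $b\in\BBB(F)$ is a matrix indexed by $S^F$ with entries in $\AAA(F)$. Let $b(s,t)\in\AAA$ be its $(s|_F,t|_F)$-entry if $s\sim_Ft$, and zero otherwise. This does not depend on $F$, it determines $b$, and $(bb')(s,v)=\sum_tb(s,t)\,b'(t,v)$.

Let $\Theta$ be a controlled automaton. Suppose that $b\in\BBB(F)$, $s\sim_Ft$ and $b(s,t)=0$. If $p_s,p_t\in\DDD_S(F)$ are the projections onto $s|_F$ and $t|_F$, then $p_sbp_t=0$. Hence $p_s\Theta(b)p_t=0$, and so $\Theta(b)(s,t)=0$. There are therefore unique linear maps $\Theta_{s,t}:\AAA\to\AAA$, for $s\sim t$, such that
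\begin{equation}\label{eq:elements}
\Theta(b)(s,t)=\Theta_{s,t}\big(b(s,t)\big).
\end{equation}
They satisfy $(\Theta\Theta')_{s,t}=\Theta_{s,t}\Theta'_{s,t}$, so they are bijective. Applying $\Theta^{\pm1}$ to elements $a\otimes e$, with $e\in\EEE_S(F)$ a matrix unit, gives the following two properties. Here $r$ is any bound for the spread.
\begin{enumerate}[label=(\roman*)]
\item For $s\sim t\sim v$ and $a,a'\in\AAA$, one has $\Theta_{s,t}(a)\,\Theta_{t,v}(a')=\Theta_{s,v}(aa')$.
\item For $F$ finite, $a\in\AAA(F)$ and $s\sim_Ft$, the elements $\Theta^{\pm1}_{s,t}(a)$ lie in $\AAA(F^{+r})$. For fixed $F$ and $a$, they depend only on the restrictions of $s$ and $t$ to $F^{+r}$.
\end{enumerate}
Conversely, take linear bijections satisfying (i) and (ii). By (ii), for $b\in\BBB(F)$ the right hand side of \eqref{eq:elements} is the matrix of an element of $\BBB(F^{+r})$. The resulting map $\Theta$ is multiplicative by (i), and the inverse family defines its inverse. It fixes $\DDD_S$ because each $\Theta_{s,s}$ is an algebra automorphism. This proves the following.

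\begin{lem}\label{lem:elements}
Formula \eqref{eq:elements} identifies $S$-controlled automata of spread at most $r$ with families of linear bijections $(\Theta_{s,t})_{s\sim t}$ satisfying {\rm(i)} and {\rm(ii)}.
\end{lem}

In the unitary setting one adds the condition $\Theta_{s,t}(a)^\ast=\Theta_{t,s}(a^\ast)$. In the classical setting one also requires all $\Theta_{s,t}^{\pm1}$ to preserve matrices with non-negative integer entries. We abbreviate $\Theta_s=\Theta_{s,s}$ and $u(s,t)=\Theta_{s,t}(1)$. Property (i) gives
\begin{equation}\label{eq:cocycle}
u(s,s)=1,\qquad u(s,t)\,u(t,v)=u(s,v),\qquad \Theta_s=\Ad u(s,t)\circ\Theta_t .
\end{equation}

\begin{constr}\label{constr:pullback}
A map $\varphi:S'^X\to S^X$ is {\it local of radius $\varrho$} if $\varphi(s)(x)$ depends only on $x$ and on the restriction of $s$ to $\{x\}^{+\varrho}$. In this case $s\sim_Ft$ implies $\varphi(s)\sim_{F^{+\varrho}}\varphi(t)$. By Lemma \ref{lem:elements}, the formula
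\begin{equation}
(\varphi^\ast\Theta)_{s,t}=\Theta_{\varphi(s),\varphi(t)}
\end{equation}
defines a homomorphism $\varphi^\ast:\G(S)\to\G(S')$ that increases the spread by at most $2\varrho$.

In particular, $\G$ is a contravariant functor on finite non-empty sets. Restricting it to the ordered sets $[n]=\{0,\dots,n\}$ and to monotone maps, we obtain a simplicial group $\G=\G_d(k)$, functorial in $k$. Its vertices are the QCA. The $i$-th vertex of $\Theta\in\G([n])$ is $\Theta_s$ for the constant configuration $s=i$.
\end{constr}

Let us determine $\pi_0\G$. Given a layer $\prod_i\Ad u_i$, choose $x_i\in Y_i$ and let the gate $u_i$ act if and only if the spin at $x_i$ equals $1$. This is a $[1]$-controlled automaton, hence an edge from the identity to the layer. It is classical if the gates are permutation matrices.

Conversely, let $\Theta\in\G([1])$ have spread at most $r$. Enumerate the cosets $X_1,\dots,X_m$ of $(2r+1)\bbZ^d$ in $X$, and let $s_c$ be the indicator function of $X_1\cup\dots\cup X_c$. For $x\in X_c$ put $u_x=u(s_{c-1}+1_{\{x\}},s_{c-1})$. These gates are supported in the disjoint sets $\{x\}^{+r}$, and they are unitary in the unitary setting. By \eqref{eq:cocycle} and (ii), $u(s_{c-1}+1_F,s_{c-1})=\prod_{x\in F}u_x$ for each finite $F\subseteq X_c$. Letting $F$ exhaust $X_c$ and using (ii) again, we find
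\begin{equation}
\Theta_{s_c}=\Big(\prod_{x\in X_c}\Ad u_x\Big)\circ\Theta_{s_{c-1}} .
\end{equation}
Thus the two vertices $\Theta_{s_0}$ and $\Theta_{s_m}$ differ by a circuit, and we obtain the next statement.

\begin{propo}\label{propo:pi0}
There is a natural isomorphism $\pi_0\G_d(k)\cong Q_d(k)$.
\end{propo}

We shall often move spins or tensor factors by a bounded distance. Neither operation matters up to homotopy, as we now check.

Let $f:X\to X$ be at bounded distance from the identity, and let $f^\sharp$ be the pullback along $s\mapsto s\circ f$. For a monotone map $\lambda:[n]\to[1]$, define a local self-map of $[n]^X$ by
\begin{equation}
\varphi_\lambda(s)(x)=\begin{cases}s(x),&\lambda(s(x))=0,\\ s(f(x)),&\lambda(s(x))=1.\end{cases}
\end{equation}
For $\mu:[m]\to[n]$ monotone, one has $\mu\circ\varphi_{\lambda\mu}(s)=\varphi_\lambda(\mu\circ s)$. Hence $(\Theta,\lambda)\mapsto\varphi_\lambda^\ast\Theta$ is a simplicial homotopy $\G\times\Delta^1\to\G$ from the identity to $f^\sharp$.

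Next, a {\it relabelling} is a bijection of registers $g:\Lambda\to\Lambda'$ that preserves $q$ and moves sites by a bounded distance. It induces $g_\ast:\G^\Lambda\to\G^{\Lambda'}$, which leaves the spins in place. Suppose that $\Lambda$ and $\Lambda'$ are disjoint. Then $g_\ast$ is conjugation by the product $w$ of the commuting swaps of each tensor factor with its image. Grouping the swaps according to the cosets of a sparse sublattice shows that $w$ is a circuit with permutation gates. So there is a classical edge $W$ from $1$ to $w$, and $(\Theta,\lambda)\mapsto(\lambda^\ast W)\,\Theta\,(\lambda^\ast W)^{-1}$ is a homotopy from the inclusion to $g_\ast$. A general relabelling factors through a third register that is disjoint from both. We record these two observations.

\begin{lem}\label{lem:moves}
The map $f^\sharp$ is homotopic to the identity through pullbacks along local maps. The map $g_\ast$ is homotopic to the inclusion $\G^\Lambda\subseteq\G$ through conjugations by classical controlled automata. These homotopies are pointed and commute with automorphisms of $k$.
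\end{lem}

\subsection{Spectrum of controlled automata}\label{subsec:spectrum}

The goal of this section is to prove that $\G_{d-1}\simeq\Omega\G_d$ for $d\geq1$, in each of the three settings.

We say that $\Theta$ is {\it supported in} $Y$ if it fixes $\BBB(X\setminus Y)$ pointwise. Equivalently, $\Theta_{s,t}(a)=a$ whenever $F\cap Y=\emptyset$, $a\in\AAA(F)$ and $s\sim_Ft$. Such a $\Theta$ preserves the commutant $\BBB(Y)$. It is therefore defined on a register lying over $Y$, and $\Theta_{s,t}$ depends only on $s|_Y$ and $t|_Y$. We say that $\Theta$ is supported {\it near} $Y$ if it is supported in some $Y^{+R}$. This condition is preserved by conjugations and by pullbacks along local maps, hence by the homotopies of Lemma \ref{lem:moves}.

Fix a direction $j\in\{1,\dots,d\}$. Let $\G^\pm\subseteq\G$ be the normal simplicial subgroups of automata supported near $\{\pm x_j\geq0\}$. Their intersection $\G^0$ consists of the automata supported near the hyperplane $\{x_j=0\}$.

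\paragraph{Step 1} We show that $\G^+$ is contractible. The case of $\G^-$ is symmetric. Represent a class in $\pi_n\G^+$, $n\geq0$, by $\Theta\in\G^+([n])$ with trivial faces, supported in $\{x_j\geq-R\}$. Choose $q$-preserving injections $\iota_m:I\to I$, $m\geq0$, with disjoint images. Let $\Theta^{(m)}$ be the translate of $\Theta$ by $me_j$, with its labels changed by $\iota_m$.

The registers of the $\Theta^{(m)}$ are disjoint, and their union is again a register. For fixed $s\sim t$ one has $\Theta^{(m)}_{s,t}(1)=1$ for all large $m$. We may therefore define
\begin{equation}\label{eq:swindle}
\Sigma_{s,t}=\bigotimes_{m\geq0}\Theta^{(m)}_{s,t},\qquad \Sigma'_{s,t}=\bigotimes_{m\geq1}\Theta^{(m)}_{s,t}.
\end{equation}
These families satisfy (i) and (ii) with the same $r$ as $\Theta$. They define elements of $\G^+([n])$ with trivial faces, and $\Sigma=\Theta^{(0)}\Sigma'$. Moreover $\Sigma'=g_\ast f^\sharp\Sigma$, where $f(x)=x+e_j$ and $g(x,\iota_mi)=(x+e_j,\iota_{m+1}i)$. Lemma \ref{lem:moves} gives $[\Sigma']=[\Sigma]$ and $[\Theta^{(0)}]=[\Theta]$. Hence $[\Theta]=1$.

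\paragraph{Step 2} We show that the injection $\G^+/\G^0\to\G/\G^-$ is an isomorphism on $\pi_n$ for $n\geq1$. Each element of the Moore complex in positive degree has a trivial vertex. So it suffices to show that every simplex of $\G/\G^-$ with a trivial vertex lies in the image.

Multiplying a representative by a degenerate simplex of $\G^-$, we may assume that $\Theta\in\G([n])$ itself has trivial $i$-th vertex. Let $\varphi(s)$ equal $s$ on $\{x_j\geq0\}$ and $i$ elsewhere. By (ii), $\varphi^\ast\Theta$ is the identity on sites with $x_j\ll0$ and agrees with $\Theta$ on sites with $x_j\gg0$. Thus $\varphi^\ast\Theta\in\G^+$ and $(\varphi^\ast\Theta)^{-1}\Theta\in\G^-$, as required. Together with Step 1, this gives natural weak equivalences
\begin{equation}\label{eq:loop}
\G^0\xrightarrow{\ \sim\ }\operatorname{hofib}\big(\G^+\to\G/\G^-\big)\xleftarrow{\ \sim\ }\Omega(\G/\G^-)\xleftarrow{\ \sim\ }\Omega\G .
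\end{equation}

\paragraph{Step 3} Take $j=d$. The automata supported in the hyperplane $Y=\{x_d=0\}$ form a copy of $\G_{d-1}$, and we show that $\G_{d-1}\to\G^0$ is a weak equivalence. Any finite set of simplices of $\G^0$ is contained in the simplicial subgroup $\mathcal K$ of automata supported in a fixed slab $Y^{+R}$ and defined on a fixed register $\Lambda$ over this slab.

Let $f$ project the slab onto $Y$ and fix all other sites. Let $g$ be a relabelling of $\Lambda$ that covers $f$ and fixes the part of $\Lambda$ over $Y$. For $\Theta\in\mathcal K$, the maps $(g_\ast f^\sharp\Theta)_{s,t}$ involve only tensor factors and spins located on $Y$. Hence $g_\ast f^\sharp$ maps $\mathcal K$ into $\G_{d-1}$. It is the identity on $\mathcal K\cap\G_{d-1}$, which proves injectivity on homotopy groups. It is homotopic in $\G^0$ to the inclusion of $\mathcal K$ by Lemma \ref{lem:moves}, which proves surjectivity.

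\paragraph{Step 4} It remains to consider $d=0$, where $\AAA=M_N(k)$. By the Skolem--Noether theorem, $\G^\Lambda(S)=GL_N(k)^S/k^\times$, with unitary groups in the unitary setting. For any group $K$ the simplicial group $[n]\mapsto K^{[n]}$ is contractible. Thus $\G_0(k)$ is an Eilenberg--Mac Lane space $K(k^\times,1)$.

In the classical setting an automorphism of a matrix algebra permutes the matrix units, because they are the additively indecomposable non-zero matrices with non-negative integer entries. It is therefore conjugation by a permutation matrix. So $\G^\Lambda(S)=\mathrm{Sym}(N)^S$, and $\G_0$ is contractible.

\medskip

All maps in \eqref{eq:loop}, and the inclusion in Step 3, are natural in $k$ and compatible with the passage from classical automata to automata over $k$. We regard spectra as objects of an $\infty$-category and collect the four steps in the following theorem.

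\begin{theo}\label{th:spectrum}
The simplicial groups $\G_d(k)$, $d\geq0$, are the spaces of an $\Omega$-spectrum $\QQ(k)$, functorial in $k$, with
\begin{equation}
\pi_{-d}\QQ(k)=\begin{cases}Q_d(k),&d\geq1,\\ k^\times,&d=-1,\\ 0,&\text{otherwise}.\end{cases}
\end{equation}
The classical setting gives a spectrum $\QQ^\cl$ with $\pi_n\QQ^\cl=0$ for $n\geq0$, and a map $\QQ^\cl\to\QQ(k)$ that is natural in $k$.
\end{theo}

\begin{rem}
The negative homotopy groups of $\QQ(k)$ are those of the spectrum of \cite{JY26}. The latter deloops the $K$-theory of Azumaya algebras and in general has different homotopy groups in non-negative degrees. We do not need a comparison between the two. From now on we put $Q_{-1}(k)=k^\times$.
\end{rem}

\subsection{Gluing of controlled automata}\label{subsec:glue}

Let $d\geq1$. For a finite non-empty set $T$, let $ET$ be the contractible simplicial set whose $n$-simplices are all maps $[n]\to T$. Let $\R(T)$ be the group of simplicial maps $ET\to\G$. An element $h\in\R(T)$ assigns an automaton $h(p)\in\G(P)$ to each finite non-empty totally ordered set $P$ and each map $p:P\to T$. This assignment is compatible with monotone maps only. There is a natural homomorphism
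\begin{equation}
\eta:\G(T)\longrightarrow\R(T),\qquad(\eta\Theta)(p)=p^\ast\Theta .
\end{equation}
Our aim is to go in the opposite direction, assembling the automata $h(p)$ into a single $T$-controlled automaton. The construction has to be natural in $T$, so the result must not depend on an ordering of $T$.

Put $N=15^d|T|$. Let $\ell\geq1$ be an integer such that all $h(p)$ with $|P|\leq2N$ have spread at most $\ell$. Up to isomorphism there are finitely many such $p$, so we may use a common register. Divide $X$ into {\it blocks}, the fibers of $\beta(x)=\lfloor x/\ell\rfloor\in\bbZ^d$, and order the set $\bbZ^d$ of blocks lexicographically. Put
\begin{equation}
f_\ell(x)=\ell\,\beta(x),\qquad V_x=\{\beta(x)\}^{+1},\qquad W_x=\{\beta(x)\}^{+7}.
\end{equation}
The $\ell$-neighborhood of the block of $x$ is the union of the blocks in $V_x$.

\begin{defi}
Let $s,t\in T^X$ with $s\sim_{\{x\}}t$. A {\it lift of $(s,t)$ at $x$} consists of a totally ordered set $P$ with $|P|\leq N$, a monotone map $\omega:P\to\bbZ^d$, a map $p:P\to T$, and configurations $\sigma,\tau\in P^X$ that agree outside the block of $x$. On each block $w\in V_x$, the configurations $\sigma$ and $\tau$ are required to be constant, with values $\sigma_w$ and $\tau_w$ such that
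\begin{equation}
\omega(\sigma_w)=\omega(\tau_w)=w,\qquad p(\sigma_w)=s(\ell w),\qquad p(\tau_w)=t(\ell w).
\end{equation}
\end{defi}

\paragraph{Step 1} We show that, for $a\in\AAA(\{x\})$, the element $h(p)_{\sigma,\tau}(a)$ does not depend on the lift. Given two lifts, order the disjoint union of their ordered sets so that both inclusions and the combined map $\omega$ are monotone. Since $h$ is simplicial, we may assume that the two pairs $(\sigma,\tau)$ and $(\sigma',\tau')$ belong to the same $(P,\omega,p)$, now with $|P|\leq2N$.

Choose $w_0\in V_x\setminus\{\beta(x)\}$. By (ii), applied to the block of $x$, we may replace all four configurations outside the blocks in $V_x$ by the constant $\sigma_{w_0}=\tau_{w_0}$. Then $\sigma\sim\sigma'$ and $\tau\sim\tau'$, and (i) gives
\begin{equation}\label{eq:compare}
h(p)_{\sigma,\tau}(a)=h(p)_{\sigma,\sigma'}(1)\;h(p)_{\sigma',\tau'}(a)\;h(p)_{\tau',\tau}(1).
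\end{equation}
The configurations $\sigma$ and $\sigma'$ take their values in $P_0=\{\sigma_w,\sigma'_w:w\in V_x\}$. On $P_0$ we have $p=\bar p\circ\omega$, where $\bar p:V_x\to T$ is given by $\bar p(w)=s(\ell w)$. Since $\omega$ is monotone and $\omega\sigma=\omega\sigma'$, it follows that
\begin{equation}
h(p)_{\sigma,\sigma'}(1)=h(p|_{P_0})_{\sigma,\sigma'}(1)=h(\bar p)_{\omega\sigma,\omega\sigma'}(1)=1 .
\end{equation}
The same argument with $t$ in place of $s$ shows that the last factor in \eqref{eq:compare} equals $1$.

\paragraph{Step 2} We show that there is a unique $\Theta\in\G(T)$ such that
\begin{equation}\label{eq:glue}
\Theta_{s,t}(a)=h(p)_{\sigma,\tau}(a)
\end{equation}
for all $x\in X$, $a\in\AAA(\{x\})$, $s\sim_{\{x\}}t$ and all lifts at $x$. Uniqueness holds because \eqref{eq:glue} determines $\Theta$ on each $\BBB(\{x\})$.

For existence, choose an ordering of $T$. Order $P_x=W_x\times T$ lexicographically and let $\omega$ and $p$ be the two projections. Note that $|P_x|=N$. Define $\varphi_x:T^X\to P_x^X$ by $\varphi_x(s)(y)=(\beta(y),s(f_\ell(y)))$ if $\beta(y)\in W_x$, and by a fixed element of $P_x$ otherwise. This map is local of radius $\ell$, so $\Theta^x=\varphi_x^\ast h(p)$ has spread at most $3\ell$. If $|x-y|\leq6\ell$, then $V_y\subseteq W_x$, and $(\varphi_x(s),\varphi_x(t))$ is a lift at $y$ of any pair $s\sim_{\{y\}}t$. By Step 1, $\Theta^x$ and $\Theta^y$ then agree on $\BBB(\{y\})$.

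The algebras $\Theta^y(\BBB(\{y\}))$ commute with each other. Indeed, for two sites at distance at most $6\ell$ they are images of commuting algebras under a single automorphism, and otherwise their supports are disjoint. Hence there is an endomorphism $\Theta$ of $\BBB$ that equals $\Theta^y$ on $\BBB(\{y\})$ for all $y$. It fixes $\DDD_T$, it has spread at most $3\ell$, and it preserves $\ast$ in the unitary setting. It is injective because $\BBB$ is simple. It is surjective because it agrees with $\Theta^x$ on $\BBB(\{x\}^{+3\ell})$, which contains $(\Theta^x)^{-1}(\BBB(\{x\}))$. We denote this automaton by $\gl_\ell(h)$.

\paragraph{Step 3} We check naturality. Formula \eqref{eq:glue} is compatible with automorphisms of the field. Next, lifts with $P=V_x\times[1]$ always exist, and they satisfy $|P|\leq15^d$ whatever $T$ is. Given $\mu:T'\to T$, replacing $p$ by $\mu p$ turns such a lift of $(s,t)$ into a lift of $(\mu s,\mu t)$. Hence gluing commutes with $\mu^\ast$. Finally, if $h=\eta\Theta$, the right hand side of \eqref{eq:glue} is $\Theta_{p\sigma,p\tau}(a)$. By (ii), this equals $\Theta_{s\circ f_\ell,\,t\circ f_\ell}(a)$. We have proved the following.

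\begin{propo}[Gluing]\label{propo:glue}
For $h\in\R(T)$ and all sufficiently large $\ell$, there is an automaton $\gl_\ell(h)\in\G(T)$. Given a map $\mu:T'\to T$, a field automorphism $\gamma$ and $\Theta\in\G(T)$, the identities
\begin{equation}
\gl_\ell(\mu^\ast h)=\mu^\ast\gl_\ell(h),\qquad\gl_\ell(\gamma h)=\gamma\gl_\ell(h),\qquad\gl_\ell(\eta\Theta)=f_\ell^\sharp\Theta
\end{equation}
hold for all sufficiently large $\ell$. In the unitary setting $\gamma$ is complex conjugation.
\end{propo}

\subsection{Change of field}\label{subsec:field}

Let $L/k$ be a finite Galois extension with group $\Gamma\neq1$. In the unitary setting this is $\bbC/\bbR$. We shall prove that extension of scalars $\QQ(k)\to\QQ(L)^{h\Gamma}$ is an isomorphism on all homotopy groups.

In non-negative degrees this follows from Theorem \ref{th:spectrum}. Indeed, $(L^\times)^\Gamma=k^\times$, and $H^1(\Gamma,L^\times)=0$ by Hilbert's Theorem 90. The corresponding statements for $U(1)$ with complex conjugation are immediate.

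Fix therefore $d\geq1$ and write $\G=\G_d(L)$. Since $\Gamma$ acts freely on $E\Gamma$, the group $\pi_{-d}(\QQ(L)^{h\Gamma})$ is the group $[E\Gamma,\G]^\Gamma$ of equivariant homotopy classes of equivariant maps. For a finite non-empty $\Gamma$-set $T$, we let $\Gamma$ act on $\G(T)$ and $\R(T)$ through both the scalars and $T$. Let $\Pi$ be the group of components of the simplicial group $[n]\mapsto\G(\Gamma\times[n])^\Gamma$. The map that we have to study factors as
\begin{equation}\label{eq:factor}
Q_d(k)\xrightarrow{\ c\ }\Pi\xrightarrow{\ \eta\ }[E\Gamma,\G]^\Gamma .
\end{equation}
Here $c$ is extension of scalars followed by pullback along $\Gamma\times[n]\to[n]$. The map $\eta$ is defined on components because $E\Gamma\times\Delta^1\subseteq E\Gamma\times E[1]=E(\Gamma\times[1])$.

\paragraph{Step 1} We show that $c$ is bijective. The group $\Gamma$ acts semilinearly on the space of functions $v:\Gamma\to L$ by $(\gamma v)(\delta)=\gamma(v(\gamma^{-1}\delta))$. By Galois descent for vector spaces, this space has a basis of invariant vectors. In the unitary setting we take the orthonormal basis $(1,1)/\sqrt2$, $(i,-i)/\sqrt2$. In such a basis $\Gamma$ acts on $\EEE_\Gamma$ entry by entry. We may thus regard $\EEE_\Gamma$ as part of $\AAA$, by adding one unused label at each site. For a fixed register $\Lambda$, this defines homomorphisms
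\begin{equation}
\nu:\G^\Lambda(\Gamma\times T)^\Gamma\longrightarrow\G(T)^\Gamma .
\end{equation}
Explicitly, for $b\in\AAA\otimes\EEE_\Gamma$ one has $\big((\nu\Theta)_{t,t'}\,b\big)(s,s')=\Theta_{(s,t),(s',t')}(b(s,s'))$. This formula shows that $\nu$ is natural in the $\Gamma$-set $T$ and is left inverse to pullback along $\Gamma\times T\to T$. If $\Gamma$ acts trivially on $T$, then $\G(T)^\Gamma=\G_d(k)(T)$. So $\nu$ sends an edge from $1$ to $c(\alpha)$ to an edge from $1$ to $\alpha$ in $\G_d(k)$, and $c$ is injective.

Now let $\Theta\in\G(\Gamma)^\Gamma$. Define the equivariant map $\kappa:\Gamma\times(\Gamma\times[1])\to\Gamma$ by $\kappa(\gamma,\gamma',0)=\gamma'$ and $\kappa(\gamma,\gamma',1)=\gamma$. The element $\nu(\kappa^\ast\Theta)\in\G(\Gamma\times[1])^\Gamma$ is an edge from $\Theta$ to $c(\nu\Theta)$. Hence $c$ is surjective.

\paragraph{Step 2} We show that $\eta c$ is injective. Suppose that the constant map $E\Gamma\to\G$ with value $\alpha\in\G_d(k)([0])$ is equivariantly homotopic to the constant map with value $1$. The homotopy is an edge in the Kan complex of equivariant maps $E\Gamma\to\G$. It extends along the acyclic cofibration $\Delta^1\subseteq E[1]$ and so gives $h\in\R(\Gamma\times[1])^\Gamma$. By Proposition \ref{propo:glue}, for large $\ell$ the automaton $\gl_\ell(h)$ lies in $\G(\Gamma\times[1])^\Gamma$. Its two vertices are $f_\ell^\sharp c(\alpha)=c(\alpha)$ and $1$. Step 1 now shows that $\alpha$ is trivial in $Q_d(k)$.

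\paragraph{Step 3} We show that the map $\eta$ in \eqref{eq:factor} is surjective. Consider the simplicial group $\R_\bullet:[n]\mapsto\R([n])$ and the equivariant simplicial map
\begin{equation}
\varepsilon:\R_\bullet\longrightarrow\G,\qquad\varepsilon(h)=h(\id_{[n]}),
\end{equation}
which satisfies $\varepsilon\eta=\id$. Since $\G$ is a Kan complex, $\varepsilon$ is an acyclic fibration, see \cite[Sec.\ 1]{JT07}. We recall the reason. The colimit preserving endofunctor $J$ of simplicial sets with $J\Delta^n=E[n]$ sends $\partial\Delta^n$ to the subcomplex of non-surjective maps. Induction on skeleta shows that $K\to JK$ is a weak equivalence for every $K$. Hence $\Delta^n\cup_{\partial\Delta^n}J\partial\Delta^n\to E[n]$ is an acyclic cofibration, and the lifting property of $\varepsilon$ follows by adjunction.

Let $h:E\Gamma\to\G$ be equivariant, that is $h\in\R(\Gamma)^\Gamma$. There are two equivariant lifts of $h$ along $\varepsilon$, namely $p\mapsto p^\ast h$ and $p\mapsto\eta(h(p))$. Since $\Gamma$ acts freely on $E\Gamma$, they are joined by an equivariant homotopy $E\Gamma\times\Delta^1\to\R_\bullet$.

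The source has only finitely many simplices of dimension at most $d+3$. We can therefore apply $\gl_\ell$ to their images with one sufficiently large $\ell$. By Proposition \ref{propo:glue}, the result is an equivariant simplicial map from the $(d+3)$-skeleton of $E\Gamma\times\Delta^1$ to $\G$. On the $(d+2)$-skeleton of $E\Gamma$, it gives an equivariant homotopy between
\begin{equation}
p\longmapsto p^\ast\gl_\ell(h)\qquad\text{and}\qquad p\longmapsto f_\ell^\sharp\big(h(p)\big).
\end{equation}
This homotopy extends equivariantly over all of $E\Gamma$, because $\pi_n\G=0$ for $n>d+1$. The first map is $\eta(\gl_\ell(h))$, with $\gl_\ell(h)\in\G(\Gamma)^\Gamma$. The second is equivariantly homotopic to $h$ by Lemma \ref{lem:moves}. This proves surjectivity and completes the proof of our main theorem.

\begin{theo}[Galois descent]\label{th:descent}
For every finite Galois extension $L/k$ with group $\Gamma$, extension of scalars is an equivalence of spectra
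\begin{equation}
\QQ(k)\xrightarrow{\ \sim\ }\QQ(L)^{h\Gamma}.
\end{equation}
The same holds in the unitary setting for $\bbC/\bbR$.
\end{theo}

We now turn to an arbitrary algebraic extension $K/k$, in the algebraic setting. A QCA over $K$ has infinitely many coefficients, so it need not be defined over any finite subextension. We show that this makes no difference for the classification groups.

For $D\subseteq\{1,\dots,d\}$, write $x_D\in\bbZ^D$ for the corresponding coordinates of $x\in X$. Let $\G^{[D]}\subseteq\G_d(K)$ consist of the automata $\Theta$ with the following property. For each finite set $Z\subseteq\bbZ^D$, there is a finite subextension of $K/k$ that contains the entries of $\Theta^{\pm1}(e)$ for all matrix units $e\in\BBB(\{x\})$ with $x_D\in Z$. Then
\begin{equation}
\G^{[\emptyset]}=\colim_L\G_d(L),\qquad\G^{[\{1,\dots,d\}]}=\G_d(K),
\end{equation}
where $L$ runs through the finite subextensions.

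Because spreads are finite, $\G^{[D]}$ is a simplicial subgroup. It contains all classical automata and it is stable under pullbacks along local maps. It is also stable under the infinite products \eqref{eq:swindle}, in any direction $j$. Indeed, if $j\notin D$, the translations do not change $x_D$. If $j\in D$, only finitely many factors act on the sites with $x_D\in Z$. Consequently Steps 1 and 2 of Section \ref{subsec:spectrum} apply to $\G^{[D]}$ and give $\Omega\G^{[D]}\simeq\G^{[D]}\cap\G^0$, compatibly with inclusions.

For $j\in D$, an automaton supported near $\{x_j=0\}$ belongs to $\G^{[D]}$ if and only if it belongs to $\G^{[D\setminus\{j\}]}$. So $\G^{[D\setminus\{j\}]}\to\G^{[D]}$ is an equivalence on loop spaces. Removing one direction at a time, we find $\colim_L\pi_1\G_d(L)\cong\pi_1\G_d(K)$ for all $d\geq1$. Since $\pi_1\G_d=Q_{d-1}$, this is the following statement.

\begin{propo}\label{propo:cont}
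For an algebraic extension $K/k$ and every $d$, the map $\colim_LQ_d(L)\to Q_d(K)$ is an isomorphism, where $L$ runs through the finite subextensions.
\end{propo}

The homotopy fixed point spectral sequences of Theorem \ref{th:descent} have finitely many non-zero terms in each total degree, with a bound independent of $L$. We may therefore take their colimit over the finite Galois subextensions of a separable closure $k^s$. By Proposition \ref{propo:cont}, the colimit of the second pages is the Galois cohomology of the discrete modules $Q_q(k^s)$, see \cite[Ch.\ I, Sec.\ 2.2]{Ser97}.

\begin{cor}\label{cor:ss}
For every field $k$ there is a convergent spectral sequence
\begin{equation}
E_2^{p,q}=H^p\big(k,Q_q(k^s)\big)\Longrightarrow Q_{p+q}(k),\qquad p\geq0,\quad q\geq-1 .
\end{equation}
In the unitary setting there is a convergent spectral sequence $H^p(\bbZ/2,Q^\ast_q(\bbC))\Rightarrow Q^\ast_{p+q}(\bbR)$.
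\end{cor}

\section{Quantum cellular automata in three dimensions}\label{sec:3d}

We now extract explicit classification results from the descent theorem. Throughout, $k$ is a perfect field with algebraic closure $\bar k$ and absolute Galois group $\Gamma_k$. The arguments apply without change to $k=\bbR$ in the unitary setting. Two facts about low dimensions are needed.
\begin{enumerate}[label=(\alph*)]
\item The homomorphism $\Qp\to Q_1(\bar k)$ that sends a prime $p$ to the shift on a chain of $p\times p$ matrix algebras is an isomorphism. This is the algebraically closed case of the isomorphism $Q_1(k)\cong K_0(\mathrm{Az}(k))$ of \cite{JY26}. In the unitary setting it is the index theorem of \cite{GNVW12}.
\item One has $Q_2(\bar k)=0$. This is Proposition \ref{propo:2d}.
\end{enumerate}

\subsection{Exact sequence for perfect fields}

By (a) and (b), the only non-zero rows with $q\leq2$ in Corollary \ref{cor:ss} are $q=-1$ and $q=1$. They could be linked by differentials or by non-trivial extensions. We use the classical spectrum to separate them.

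Since $\pi_n\QQ^\cl=0$ for $n\geq0$, the cover $\tau_{\geq-1}\QQ^\cl$ is a shifted Eilenberg--Mac Lane spectrum. Shifts are classical, and $\Qp$ is free abelian on the primes. Hence the shifts define a map $\Sigma^{-1}H\Qp\to\QQ^\cl$. On the other hand, $\tau_{\geq1}\QQ(L)=\Sigma HL^\times$ for every field $L$. Together these give a map, whose cofiber we denote by $\CC(L)$:
\begin{equation}\label{eq:cofiber}
\Sigma HL^\times\oplus\Sigma^{-1}H\Qp\longrightarrow\QQ(L)\longrightarrow\CC(L).
\end{equation}
This sequence is functorial in $L$, with trivial action on the second summand. By (a) and (b), the group $\pi_{-q}\CC(\bar k)$ vanishes for $q\leq2$ and equals $Q_q(\bar k)$ for $q\geq3$.

For each finite Galois subextension $L$ of $\bar k/k$, take homotopy fixed points in \eqref{eq:cofiber}. By Theorem \ref{th:descent}, the middle term becomes $\QQ(k)$. The colimit over $L$ of the associated long exact sequences is
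\begin{equation}\label{eq:les}
\cdots\to C^{d-1}\to H^{d+1}(k,\Gm)\oplus H^{d-1}(k,\Qp)\to Q_d(k)\to C^d\to\cdots,
\end{equation}
where $C^d=\colim_L\pi_{-d}\big(\CC(L)^{h\Gal(L/k)}\big)$.

Proposition \ref{propo:cont} and the five lemma give $\colim_L\pi_\ast\CC(L)=\pi_\ast\CC(\bar k)$. The spectra $\CC(L)$ are uniformly bounded above. As for Corollary \ref{cor:ss}, we obtain a convergent spectral sequence $H^p(k,\pi_{-q}\CC(\bar k))\Rightarrow C^{p+q}$. It shows that $C^d=0$ for $d\leq2$ and that $C^3=Q_3(\bar k)^{\Gamma_k}$. Inserting these values into \eqref{eq:les} proves the following theorem.

\begin{theo}[Three-dimensional QCA over a perfect field]\label{th:3d}
For every perfect field $k$ there is an exact sequence
\begin{multline}
0\longrightarrow H^4(k,\Gm)\oplus H^2(k,\Qp)\longrightarrow Q_3(k)\longrightarrow Q_3(\bar k)^{\Gamma_k}\\
\longrightarrow H^5(k,\Gm)\oplus H^3(k,\Qp)\longrightarrow Q_4(k).
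\end{multline}
Here $\Gamma_k$ acts trivially on $\Qp$, and $Q_3(k)\to Q_3(\bar k)$ is extension of scalars. The same holds in the unitary setting for $k=\bbR$.
\end{theo}

\begin{rem}
Since $H^1(k,\Qp)=0$, the sequence \eqref{eq:les} also gives $Q_2(k)\cong H^3(k,\Gm)$. For $d=1$ it returns $\mathrm{Br}(k)\oplus\Qp$, in agreement with \cite{JY26}. For $d\geq4$ it provides a homomorphism from $H^{d+1}(k,\Gm)\oplus H^{d-1}(k,\Qp)$ to $Q_d(k)$. Its kernel is governed by the groups $Q_q(\bar k)$ with $3\leq q<d$, and we do not claim that it vanishes.
\end{rem}

\subsection{Finite fields and number fields}

The sequence $0\to\bbZ\to\bbQ\to\bbQ/\bbZ\to0$ identifies the second summand in Theorem \ref{th:3d} as
\begin{equation}
H^2(k,\Qp)\cong\bigoplus_{p\ \mathrm{prime}}\Hom_{\mathrm{cont}}(\Gamma_k,\bbQ/\bbZ).
\end{equation}
A cyclic extension of degree $n$ therefore gives, for every prime $p$, a class of order $n$ in $Q_3(k)$, and these classes are independent. In particular, $Q_3(k)$ is not finitely generated if $k$ has a non-trivial cyclic extension.

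\begin{ex}
Let $k=\bbF$ be a finite field. Then $H^n(\bbF,\Gm)=0$ for $n\geq1$, while $H^2(\bbF,\bbZ)=\bbQ/\bbZ$ and $H^3(\bbF,\bbZ)=0$. We obtain the short exact sequence
\begin{equation}
0\longrightarrow\bigoplus_{p\ \mathrm{prime}}\bbQ/\bbZ\longrightarrow Q_3(\bbF)\longrightarrow Q_3(\bar\bbF)^{\mathrm{Frob}}\longrightarrow0 .
\end{equation}
It splits because its kernel is divisible. Thus Wedderburn's theorem $\mathrm{Br}(\bbF)=0$, which says that $Q_1(\bbF)\to Q_1(\bar\bbF)$ is injective, has no analog in three dimensions.
\end{ex}

\begin{ex}
Let $k$ be a number field with $r_1$ real places. Class field theory gives $H^3(k,\bbZ)=0$ and $H^n(k,\Gm)\cong H^n(\bbR,\Gm)^{r_1}$ for $n\geq3$, see \cite[Ch.\ I, Sec.\ 4]{Mil06}. Hence there is an exact sequence
\begin{equation}
0\longrightarrow(\bbZ/2)^{r_1}\oplus\bigoplus_{p\ \mathrm{prime}}\Hom_{\mathrm{cont}}(\Gamma_k,\bbQ/\bbZ)\longrightarrow Q_3(k)\longrightarrow Q_3(\bar k)^{\Gamma_k}\longrightarrow0 .
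\end{equation}
In particular, every Galois invariant class has a representative defined over $k$.
\end{ex}

\subsection{Time reversal symmetry}

Consider unitary complex spin systems on which time reversal acts site by site as an antiunitary operator of square $1$. In suitable orthonormal bases this action is complex conjugation. Symmetric QCA and symmetric gates are then exactly the real ones. So $Q^\ast_d(\bbR)$ classifies symmetric QCA up to stabilization and circuits with symmetric gates. The kernel of $Q^\ast_d(\bbR)\to Q^\ast_d(\bbC)$ classifies {\it symmetric entanglers}, that is, symmetric QCA which are stably circuits when arbitrary gates are allowed.

For $n>0$, the groups $H^n(\bbZ/2,\bbZ)$ with trivial action and $H^n(\bbZ/2,U(1))$ with the conjugation action are $\bbZ/2$ for $n$ even and zero for $n$ odd. Theorem \ref{th:3d} therefore takes the following form.

\begin{cor}\label{cor:T}
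There is an exact sequence
\begin{equation}
0\longrightarrow\bbZ/2\oplus\Qp/\Qp^2\longrightarrow Q^\ast_3(\bbR)\longrightarrow Q^\ast_3(\bbC)^{\bbZ/2}\longrightarrow0 .
\end{equation}
Thus time reversal symmetric entanglers on $\bbZ^3$ are classified by a sign and a square-free positive integer. A unitary QCA on $\bbZ^3$ is equivalent to a time reversal symmetric one if and only if it is equivalent to its complex conjugate.
\end{cor}

\begin{rem}
The first summand is the group that labels the time reversal symmetric models of \cite{CGLW13} in three dimensions. The second is the antiunitary counterpart of the $H^2(G,\Qp)$-valued index of \cite{SZJL25,TLE25}. The corollary shows that all elements of these two groups are realized, that they give distinct classes, and that there are no further symmetric entanglers.
\end{rem}

\appendix

\section{Two-dimensional automata over an algebraically closed field}\label{app:2d}

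We prove here that $Q_2(K)=0$ for every algebraically closed field $K$. The unitary statement is due to Freedman and Hastings \cite{FH20}, and the reduction to a boundary algebra follows Haah \cite{Haa23}. Finite-dimensional subalgebras need not be semisimple in the algebraic setting, so Step 3 works with maximal ideals.

We repeatedly use a consequence of Step 1 of Section \ref{subsec:spectrum}: two QCA that agree on all sites of a coordinate half-plane have the same class. We also use an elementary fact. If $N$ is a tensor product of matrix algebras, possibly infinite, then every $N$-sub-bimodule of $N\otimes M$ is of the form $N\otimes M'$ for a subspace $M'\subseteq M$. This applies to subalgebras containing $N$ and to two-sided ideals.

\begin{defi}
Let $C=\bigotimes_{x\in\bbZ}C_x$ be a chain of matrix algebras. A {\it splitting} of $C$ is a pair of commuting subalgebras $B,B'$ with two properties. First, multiplication $B\otimes B'\to C$ is bijective. Second, there is $\varrho\geq1$ such that each element of each $C_x$ is a sum of products $bb'$, with $b\in B$ and $b'\in B'$ supported in $[x-\varrho,x+\varrho]$.

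Place a copy $C^{(j)}$ of $C$ in each row $j\in\bbZ$ of the plane. The {\it pump} of the splitting is the automorphism that fixes each $B^{(j)}$ and maps $B'^{(j)}$ identically onto $B'^{(j-1)}$. It is a QCA by the second property.
\end{defi}

Let $\alpha$ be a QCA on $\bbZ^2$ of spread at most $r\geq1$. We use rows of height $r$, and we put $A_j=\AAA(\bbZ\times[jr,(j+1)r))$. Regard $C=A_0\otimes A_1$ as a chain indexed by the columns.

\paragraph{Step 1} We associate a splitting of $C$ with $\alpha$. We have $A_{\leq-1}\subseteq\alpha(A_{\leq0})\subseteq A_{\leq1}$ and $A_{\geq2}\subseteq\alpha(A_{\geq1})\subseteq A_{\geq0}$. Hence
\begin{equation}
\alpha(A_{\leq0})=A_{\leq-1}\otimes B,\qquad\alpha(A_{\geq1})=B'\otimes A_{\geq2}
\end{equation}
for commuting subalgebras $B,B'\subseteq C$, and multiplication $B\otimes B'\to C$ is bijective.

For $c\in C_x$, write $\alpha^{-1}(c)=\sum_ia_ia'_i$, with $a_i\in A_{\leq0}$ and $a'_i\in A_{\geq1}$ supported within $r$ columns of $x$. Then $c=\sum_i\alpha(a_i)\alpha(a'_i)$. Apply unital linear functionals to the tensor factors $A_{\leq-1}$ and $A_{\geq2}$. The result is a decomposition $c=\sum_ib_ib'_i$ as required, with $\varrho=2r$.

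\paragraph{Step 2} We show that $\alpha$ has the same class as the pump $\pi$ of this splitting. Consider the spin system with rows $A_j$ for $j\leq1$ and rows $C^{(j)}\otimes A_1^{(j)}$ for $j\geq2$, where the copies carry unused labels. Define a QCA $\alpha'$ on it as follows. It equals $\alpha$ on $A_{\leq0}$, it fixes each $B^{(j)}$, and it moves the remaining factors according to
\begin{equation}
A_1\to A_1^{(2)}\to A_1^{(3)}\to\cdots,\qquad\cdots\to B'^{(3)}\to B'^{(2)}\to B' .
\end{equation}
Then $\alpha'$ agrees with $\alpha$ on a lower half-plane. On an upper half-plane it agrees with the product of $\pi$ and the upward shift of copies of $A_1$. This shift acts on each column separately. It is thus a product of two QCA supported in the left and in the right half-plane, and its class is trivial. Hence $[\alpha]=[\pi]$.

\paragraph{Step 3} We show that $\pi$ is trivial. Put $D=B\cap C_{\leq0}$ and $D'=B'\cap C_{\leq0}$. The algebra $DD'\cong D\otimes D'$ lies between $C_{\leq-\varrho}$ and $C_{\leq0}$. It therefore equals $C_{\leq-\varrho}\otimes M$ for a finite-dimensional algebra $M$. Let $\bar B$ and $\bar B'$ be quotients of $D$ and $D'$ by maximal two-sided ideals. Then
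\begin{equation}\label{eq:boundary}
\bar B\otimes\bar B'\cong C_{\leq-\varrho}\otimes\bar M
\end{equation}
for a quotient $\bar M$ of $M$.

The centers of the simple algebras $\bar B$ and $\bar B'$ are fields contained in the center of $\bar M$. They are finite over $K$, so they equal $K$. Hence $\bar B\otimes\bar B'$ is simple and $\bar M$ is a matrix algebra. Regard the right hand side of \eqref{eq:boundary} as a chain $\bar C$, with $\bar M$ at the site $1-\varrho$ and with $K$ at all later sites.

For $x\leq-2\varrho$, the decompositions from Step 1 lie in $C_{\leq-\varrho}$, where the quotient map is the identity. Only finitely many other sites of $\bar C$ are non-trivial. So $(\bar B,\bar B')$ is a splitting of $\bar C$. Its pump agrees with $\pi$ on a left half-plane and with the identity on a right half-plane. Hence $[\pi]=1$.

\medskip

In the unitary setting $D$ and $D'$ are unions of finite-dimensional $C^\ast$-algebras. Their ideals are therefore closed under $\ast$, and all homomorphisms above are $\ast$-homomorphisms. We have thus proved the result used in Section \ref{sec:3d}.

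\begin{propo}\label{propo:2d}
One has $Q_2(K)=0$ for every algebraically closed field $K$, and $Q_2^\ast(\bbC)=0$.
\end{propo}

\end{document}
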